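\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\pc}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title{An upper-lower class test for arbitrary boundaries in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an integral test which decides whether sums of independent $d$-dimensional random vectors leave a given sequence of convex sets infinitely often. No monotonicity or other regularity of the sets is required, the summands need not be identically distributed, and in the i.i.d. case a finite second moment suffices. The test follows from a zero-infinity law for the distance of the sums from completely arbitrary sets. As corollaries we obtain Feller's test for weighted sums under a finite second moment, which answers a question of Einmahl, and a Petrowski type criterion for the heat equation in any bounded domain with convex time sections. The proofs rest on two-sided bounds for hitting probabilities of Gaussian Markov processes and on a strong invariance principle whose error decreases as the sums get larger.
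\end{abstract}

\noindent\textit{AMS 2020 Subject Classifications:} 60F15, 60F17, 60G15, 35K05.

\noindent\textit{Keywords:} law of the iterated logarithm, upper-lower class test, weighted sums, strong invariance principle, heat equation.

\section{Introduction}
Let $X_1,X_2,\ldots$ be independent mean zero random vectors in $\R^d$ with partial sums $S_n$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the associated matrix norm and $LLt=\log\log(t\vee e^e)$. For symmetric matrices, $A\le B$ means that $B-A$ is non-negative definite. Throughout, $Z$ is an $\mathcal{N}(0,I)$-distributed random vector.

A sequence $a_n$ is in the upper class for $|S_n|$ if almost surely $|S_n|\le a_n$ eventually, and in the lower class if almost surely $|S_n|>a_n$ infinitely often. For coin tossing and non-decreasing $\phi_n$, the Kolmogorov-Erd\H os-Petrowski test \cite{Er,Pe} places $\sqrt n\phi_n$ in the upper or the lower class according as
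\be\label{KEP}
\sum_{n} n^{-1}\phi_n\exp(-\phi_n^2/2)<\infty\mbox{ or }=\infty .
\ee
Feller \cite{Fe0} proved the corresponding test for independent variables with $|X_n|=O(s_n(LLs_n)^{-3/2})$, where $s_n^2=\E S_n^2$. He later found \cite{Fe} that it survives for i.i.d. variables with only a finite variance if one normalizes by truncated variances; see also \cite{Bai,Di-E,E89}. In higher dimensions, normal vectors were treated by Kuelbs \cite{Kue}, and Einmahl \cite{E21} settled the general i.i.d. case. We state his result for the truncation level $\sqrt n$.\\[.2cm]
{\bf Theorem A (\cite{E21})} {\it Let the $X_n$ be i.i.d. with $0<\E|X_1|^2<\infty$ and let $\lambda_{n,1}^2\ge\ldots\ge\lambda_{n,d}^2$ be the eigenvalues of $n\E X_1X_1^TI\{|X_1|\le\sqrt n\}$. If $\phi_n>0$ is non-decreasing, then $\lambda_{n,1}\phi_n$ is in the upper or the lower class for $|S_n|$ according as}
$$\sum_n\frac{\phi_n}{n}\prod_{i=2}^d\left(\frac{\lambda_{n,1}}{(\lambda_{n,1}^2-\lambda_{n,i}^2)^{1/2}}\wedge\phi_n\right)\exp(-\phi_n^2/2)<\infty\mbox{ or }=\infty .$$

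Theorem A is derived in \cite{E21} from a test for a Gaussian random walk and a sequence of ellipsoids whose shapes converge and satisfy a fluctuation condition. All these tests need some regularity of the boundary, and without it they are false: a lower class sequence can be hidden on the times $n=2^k$, which the series (\ref{KEP}) does not see.

For general space-time sets there are Wiener tests, due to Evans and Gariepy \cite{EG} for the heat equation and to Fukai and Uchiyama \cite{FU} for lattice walks. These are series of capacities, which still have to be estimated for each given boundary. Tests along subsequences were obtained by Berkes and Weber \cite{BW}.

Identical distribution is a second restriction. Berkes, H\"ormann and Weber \cite{bhw} proved a test for weighted sums of i.i.d. variables, but they need more than a second moment. Einmahl \cite{E21} asks whether there is a version under a finite second moment alone, and what form it takes.

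In this paper we remove both restrictions. We obtain one explicit test, without capacities, which applies to independent summands and to arbitrary sequences of convex sets.\\[.2cm]
We first describe the summands. Let $0<s_n\nearrow\infty$ and $0\le\beta\le1/2$, and set
$$c_n=s_n(LLs_n)^\beta,\qquad \Sigma_n=\E X_nX_n^TI\{|X_n|\le c_n\},\qquad B_n=\sum_{k=1}^n\Sigma_k .$$
The basic case is $\beta=0$. We assume that for some $\kappa>0$ and all large $n$,
\be\label{H1}
\kappa s_n^2\le\tr B_n\le s_n^2/\kappa\quad\mbox{and}\quad \Sigma_n\ge\kappa(\tr\Sigma_n)I .
\ee
The second part is void if $d=1$. We also assume that
\be\label{H2}
\sum_{n=1}^\infty\E\, g(|X_n|/c_n)I\{|X_n|>\tau_n\}<\infty,\qquad g(x)=x\wedge x^p,
\ee
for some $p>2$ and some sequence $0\le\tau_n=o(s_n(LLs_n)^{-3/2})$.

These conditions hold with $\beta=0$ and $\tau_n=0$ for i.i.d. vectors with a finite, positive definite covariance matrix (see subsection \ref{secW}). Condition (\ref{H2}) also covers Feller's bounded variables, with $o$ in place of $O$. For $\beta=1/2$ it is a condition of the type used for the law of the iterated logarithm (LIL) by Wittmann \cite{Wi}.

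Let $\Gamma_n$ be the symmetric non-negative definite matrix with
\be\label{Gam}
\Gamma_n^2=\sum_{k=1}^n\E X_kX_k^TI\{|X_k|\le c_n\},
\ee
and set $U_n=\Gamma_n^{-1}S_n$ and $t_n=\log\tr B_n$. We only consider $n\ge n_0$, where $n_0$ is so large that (\ref{H1}) holds, $t_n\ge0$ and $B_n\ge(\kappa/2)(\tr B_n)I$ for these $n$.\\[.2cm]
Next we describe the sets. For $z\in\R^d$ and $A\subset\R^d$ put
$$r(z)=\frac1{1+|z|},\qquad \bc(z)=\{y:|y-z|<r(z)\},\qquad \rho(z,A)=(1+|z|)\,\mathrm{dist}(z,A).$$
We call a family of sets $A_n$ {\it thick} if there is a $\delta>0$ such that $A_n\cap\bc(z)$ contains an open ball of radius $\delta r(z)$ for all $n$ and all $z\in A_n$. Complements of convex sets are always thick, with $\delta=1/2$. Thickness imposes no relation between the sets for different $n$. Define
\be\label{N}
\begin{split}
N(z)={}&\mbox{the maximal number of points in }\{t_n:z\in A_n\}\\
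&\mbox{with mutual distances greater than }r(z)^2,
\end{split}
\ee
which may be infinite. Let $N^+(z)$ be the same quantity for the sets $A_n^+=\bigcup_{y\in A_n}\bc(y)$.

\begin{theo}\label{main}
Assume (\ref{H1}) and (\ref{H2}), and let $A_n$ be subsets of $\R^d$. If $\beta>0$, assume also that $\liminf_n\mathrm{dist}(0,A_n)/(LLs_n)^\beta>0$.
\begin{itemize}
\item[(a)] If the $A_n$ form a thick family of Borel sets, then
$$\PP\{U_n\in A_n\mbox{ infinitely often}\}=0\mbox{ or }=1$$
according as
$$\E N(Z)<\infty\mbox{ or }=\infty .$$
\item[(b)] For arbitrary sets $A_n$ we have with probability one,
$$\liminf_{n\to\infty}\rho(U_n,A_n)=\infty\mbox{ or }=0$$
according as $\E N^+(Z)<\infty$ or $=\infty$.
\end{itemize}
\end{theo}

If we counted all indices $n$ with $z\in A_n$, the expectation in (a) would be the Borel-Cantelli series $\sum_n\PP\{Z\in A_n\}$. The theorem says that this series becomes sharp once the visits to $z$ are counted at the time resolution $r(z)^2$.

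In the i.i.d. case we may replace $t_n$ by $\log n$, since this changes $N$ by a bounded factor only. So if $d=1$ and $\sigma_n^2=\E X_1^2I\{|X_1|\le\sqrt n\}$, then for {\it any} positive sequence $\phi_n$, the sequence $\sigma_n\sqrt n\phi_n$ is in the upper or the lower class according as
$$\int_0^\infty N(x)e^{-x^2/2}dx<\infty\mbox{ or }=\infty,$$
where $N(x)$ is the packing number of $\{\log n:\phi_n<x\}$ at scale $(1+x)^{-2}$.

Part (b) also applies to very small sets. For example, let $A_n=\{\sqrt{2LLn}\,u\}$ in the i.i.d. case, where $|u|=1$. Then $N^+$ is concentrated on a tube around the ray $\{xu:x>0\}$ with radius of order $1/x$, where it is of order $x^2e^{x^2/2}$. The test reduces to $\int^\infty x^{3-d}dx$, so that almost surely
$$\liminf_{n\to\infty}\sqrt{LLn}\,\big|U_n-\sqrt{2LLn}\,u\big|=\begin{cases}0&\mbox{if }d\le4,\\ \infty&\mbox{if }d\ge5.\end{cases}$$

We first prove the test for Gaussian processes. As in \cite{Er,Fe0} this is a second moment argument, but we order the events by their distance from the origin and not by time. This is what makes monotonicity unnecessary. Packing numbers of a set of times at scale $x^{-2}$ were used by Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM} for crossings of a constant level $x$. Our decomposition into cells is analogous to the quasiadditivity of capacity over Whitney cubes \cite{Ai}.

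To pass to general summands we need an approximation with error $o(r(U_n))$, at whatever level $U_n$ happens to be.

\begin{theo}\label{sip}
Assume (\ref{H1}) and (\ref{H2}). On a sufficiently rich probability space there are independent $\mathcal{N}(0,\Sigma_n)$-distributed random vectors $Y_n$ such that $Z_n=B_n^{-1/2}\sum_{k=1}^nY_k$ satisfies, for every $m\ge0$ and with probability one,
\be\label{rate}
|U_n-Z_n|=o\left(\frac{(LLs_n)^\beta}{(1+|Z_n|)^m}+\frac1{\sqrt{LLs_n}}\right)\mbox{ as }n\to\infty .
\ee
\end{theo}

For real i.i.d. variables with finite variance, an approximation of $S_n$ with error $o(\sqrt n)$ is due to Major \cite{Ma}. The idea that one can do better when the sums are large goes back to Feller's truncation argument \cite{Fe}. It was turned into strong approximations in \cite{E89,Di-E}, which apply at times when $|S_n|$ is of order $\sqrt{nLLn}$. Theorem \ref{sip} covers all intermediate levels as well.\\[.2cm]
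We can now answer Einmahl's question, in any dimension.

\begin{cor}\label{weighted}
Let $V_n$ be i.i.d. mean zero random vectors with $\E|V_1|^2<\infty$ and a positive definite covariance matrix. Let $X_n=w_nV_n$, where the $w_n\ne0$ are real numbers such that $s_n^2=\sum_{k=1}^nw_k^2\to\infty$ and
\be\label{JOP}
\nu(x):=\#\{n:c_n^2/w_n^2\le x\}=O(x)\mbox{ as }x\to\infty .
\ee
Let $\lambda_{n,1}\ge\ldots\ge\lambda_{n,d}$ be the eigenvalues of $\Gamma_n$. Then Theorem \ref{main} applies. Moreover, for any non-decreasing $\phi_n>0$ with $\liminf_n\phi_n/(LLs_n)^\beta>0$,
$$\PP\{|S_n|\le\lambda_{n,1}\phi_n\mbox{ eventually}\}=1\mbox{ or }=0$$
according as
$$\sum_n\frac{w_n^2}{s_n^2}\,\phi_n\prod_{i=2}^d\left(\frac{\lambda_{n,1}}{(\lambda_{n,1}^2-\lambda_{n,i}^2)^{1/2}}\wedge\phi_n\right)\exp(-\phi_n^2/2)<\infty\mbox{ or }=\infty .$$
\end{cor}

For $\beta=0$ the growth condition on $\phi_n$ is void, and (\ref{JOP}) is the condition of Jamison, Orey and Pruitt \cite{JOP} for the weights $w_n^2$. Taking $w_n=1$ gives Theorem A. For $\beta=1/2$, condition (\ref{JOP}) cannot be weakened: if it fails, even the bounded LIL fails for some square integrable $V_1$. We show this in subsection \ref{secW}.\\[.2cm]
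Petrowski \cite{Pe} found his test when studying the heat equation in domains with a regular profile; see \cite{Ab} for a multidimensional version. Our Gaussian result gives such a criterion without any regularity in time.

\begin{cor}\label{heat}
Let $\mathcal{O}\subset\R^d\times\R$ be bounded and open with $(0,0)\in\partial\mathcal{O}$. Suppose that the sets
$$A_t=\{z:(e^{-t/2}z,-e^{-t})\notin\mathcal{O}\},\qquad t\ge0,$$
are thick, as is the case if all time sections of $\mathcal{O}$ are convex. Define $N(z)$ as in (\ref{N}) from $\{t:z\in A_t\}$. Then $(0,0)$ is a regular boundary point for the equation $\partial_su=\frac12\Delta u$ if and only if $\E N(Z)=\infty$.
\end{cor}

Some questions remain. We do not treat summands which violate the second part of (\ref{H1}), so that different directions evolve on different time scales. We also do not treat bounded summands of a size between $s_n(LLs_n)^{-3/2}$ and Kolmogorov's bound $o(s_n(LLs_n)^{-1/2})$. In that range higher cumulants enter the test already for monotone boundaries \cite{Fe0}.\\[.2cm]
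Section 2 contains the Gaussian part of the work, with Theorem \ref{gauss} as its main result. In Section 3 we prove Theorem \ref{sip} (subsection \ref{secS}), Theorem \ref{main} (subsection \ref{secM}) and the two corollaries (subsections \ref{secW} and \ref{secH}). The letters $c$ and $C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such constants.

\section{Some results on Gaussian Markov processes}
Let $T\subset[0,\infty)$ be unbounded and let $\{Z_t:t\in T\}$ be a Gaussian Markov process in $\R^d$ with $\mathcal{N}(0,I)$ marginals. We assume that $T$ is countable, or that $T=[0,\infty)$ and the paths are continuous. We further assume that for some $a,b>0$ the matrices $R_{s,t}=\E Z_tZ_s^T$ satisfy
\be\label{R}
\|R_{s,t}\|\le e^{-a|t-s|},\qquad\|I-R_{s,t}\|\le b|t-s|,\qquad s,t\in T .
\ee
In this section constants depend only on $d,a,b$ and on parameters shown as subscripts.

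Write $R=R_{s,t}$ and $\Delta=|t-s|\wedge1$. Whatever the order of $s$ and $t$, the conditional law of $Z_t$ given $Z_s=y$ is $\mathcal{N}(Ry,I-RR^T)$. Since $I-RR^T=(I-R)+R(I-R^T)$, condition (\ref{R}) gives
\be\label{cov}
\|I-R\|\le C\Delta,\qquad c\Delta I\le I-RR^T\le C\Delta I .
\ee

\subsection{Cells and separated sets}
We shall often use that $|y-z|\le Mr(z)$ implies
\be\label{slow}
(1+M)^{-1}\le r(y)/r(z)\le1+M,\qquad\big||y|^2-|z|^2\big|\le2M+M^2 .
\ee
To a point $(t,z)\in T\times\R^d$ we attach a cell and a weight,
$$Q(t,z)=(t-4r(z)^2,t+4r(z)^2)\times\bc(z),\qquad\omega(z)=r(z)^de^{-|z|^2/2}.$$
A set $\pc\subset T\times\R^d$ is {\it separated} if its cells are disjoint. It is then countable, and we set $\omega(\pc)=\sum_{(t,z)\in\pc}\omega(z)$. By (\ref{slow}), $\omega(z)$ is comparable to the integral of $r(v)^{-2}e^{-|v|^2/2}$ over $Q(t,z)$. Hence for every separated set and every $t_0$,
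\be\label{finite}
\sum_{(t,z)\in\pc,\ t\le t_0}\omega(z)<\infty .
\ee

Now let $A_t$, $t\in T$, be subsets of $\R^d$, and define $N$ and $N^+$ as in the introduction. The function $N^+$ is lower semicontinuous. Whenever we assume thickness, we also assume that the $A_t$ are Borel sets if $T$ is countable, and that $\{(t,z):z\in A_t\}$ is closed if $T=[0,\infty)$. Then $N$ and the events below are measurable.

Fix a maximal separated subset $\pc_A$ of $\{(t,z):t\in T,z\in A_t\}$. If $y\in A_s$, the cell $Q(s,y)$ meets the cell of some $(t,z)\in\pc_A$, and (\ref{slow}) yields
\be\label{cover}
r(y)\le4r(z),\qquad|y-z|<5r(z),\qquad|s-t|<68\,r(z)^2 .
\ee

\begin{lem}\label{sumint}
We have $\E N^+(Z)\asymp\omega(\pc_A)$. If the sets $A_t$ are thick with constant $\delta$, then also $c\delta^d\omega(\pc_A)\le\E N(Z)\le C\omega(\pc_A)$.
\end{lem}
\begin{proof}
If $v\in A_s^+$, then by (\ref{cover}) there is a $(t,z)\in\pc_A$ with $|v-z|<9r(z)$ and $|s-t|<68r(z)^2\le Cr(v)^2$. Therefore
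$$N(v)\le N^+(v)\le C\,\#\{(t,z)\in\pc_A:|v-z|<9r(z)\}.$$
Integrating with the help of (\ref{slow}), we get both upper bounds.

Let $(s,y)$ and $(t,z)$ be distinct points of $\pc_A$ with $v\in\bc(y)\cap\bc(z)$. As their cells are disjoint, $|s-t|\ge4r(y)^2+4r(z)^2\ge2r(v)^2$. Consequently,
$$N^+(v)\ge\sum_{(t,z)\in\pc_A}I\{v\in\bc(z)\},\qquad N(v)\ge\sum_{(t,z)\in\pc_A}I\{v\in A_t\cap\bc(z)\}.$$
Integration gives the lower bounds.
\end{proof}

\subsection{Bounds for hitting probabilities}
\begin{lem}\label{one}
For $M\ge1$, $t\in T$ and $z\in\R^d$ we have
$$\PP\{|Z_s-z|<Mr(z)\mbox{ for some }s\in T\mbox{ with }|s-t|<Mr(z)^2\}\le C_M\,\omega(z).$$
\end{lem}
\begin{proof}
It is enough to consider finitely many times $s$. Let $s'$ be the largest of them and let $r=r(z)$. If $|Z_s-z|<Mr$, then
$$|R_{s,s'}Z_s-Z_s|\le2bMr^2(|z|+M)\le2bM^2r .$$
The vector $Z_{s'}-R_{s,s'}Z_s$ is independent of the process up to time $s$, and by (\ref{cov}) its second moment is at most $CMr^2$. We condition on the first time $s$ with $|Z_s-z|<Mr$ and apply Chebyshev's inequality. This bounds our probability by $2\PP\{|Z_{s'}-z|\le C_Mr\}$, and (\ref{slow}) completes the proof.
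\end{proof}

The next lemma is the key step. It shows that a visit to one cell is accompanied, on average, by boundedly many visits to cells which are close in time and lie {\it further out}.

\begin{lem}\label{two}
Let $\pc$ be separated, $K\ge1$, $s\in T$, $y\in\R^d$ and $y'\in\bc(y)$. Then
$$\sum\PP\{Z_t\in\bc(z)\mid Z_s=y'\}\le C_K,$$
where the sum is over all $(t,z)\in\pc$ with $|z|\ge|y|$ and $|t-s|\le K(1+|z|)$.
\end{lem}
\begin{proof}
(i) We first bound a single term. Let $r=r(z)$ and $\sigma^2=\Delta\vee r^2\le1$. We have
\be\label{g1}
\PP\{Z_t\in\bc(z)\mid Z_s=y'\}\le C(r/\sigma)^d\exp(-c|z-Ry'|^2/\sigma^2).
\ee
This follows from (\ref{cov}), using the normal density if $\Delta\ge r^2$ and the normal tail bound if $\Delta<r^2$.

The function $x\mapsto x+1/(1+x)$ increases on $[0,\infty)$, so $|y'|\le|z|+r$. Hence
$$|z-Ry'|\ge|z|-e^{-a\Delta}(|z|+r)\ge c\Delta|z|-r .$$
We also have $|z-y'|\le|z-Ry'|+C\Delta(|z|+r)$. Together these give
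$$|z-y'|^2+\Delta^2|z|^2\le C(|z-Ry'|^2+\sigma^2).$$
Checking the cases $\sigma^2=\Delta$ and $\sigma^2=r^2$, we see that $\Delta^2|z|^2/\sigma^2\ge\sigma^2/(2r^2)-1$. So (\ref{g1}) implies
\be\label{g2}
\PP\{Z_t\in\bc(z)\mid Z_s=y'\}\le C\left[(r/\sigma)^de^{-c|z-y'|^2/\sigma^2}\right]e^{-c|z-y'|^2}e^{-c\sigma^2/r^2}.
\ee
(ii) Split the points in our sum into the classes
$$\pc_{i,k}=\{(t,z):2^i\le1+|z|<2^{i+1},\ k-1\le4^i|t-s|<k\}.$$
Here $1\le k\le3K8^i$ and $i\ge i_0$, where $2^{i_0}\le1+|y|<2^{i_0+1}$. On $\pc_{i,k}$ we have $r\asymp2^{-i}$ and $\sigma^2/r^2\asymp k\wedge4^i$.

The cells are disjoint and have volume of order $2^{-i(d+2)}$. Thus at most $C$ points of $\pc_{i,k}$ have their $z$ in a given cube of side $2^{-i}$. Summing over a grid of such cubes, we find that the sum over $\pc_{i,k}$ of the bracket in (\ref{g2}) is at most $C$. Next,
$$\sum_{k\le3K8^i}e^{-c(k\wedge4^i)}\le C+3K8^ie^{-c4^i}\le C_K .$$
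Finally, if $i\ge i_0+3$, then $|z-y'|\ge2^i-2^{i_0+1}-1\ge2^{i-1}$. So the whole sum is at most $C_K(3+\sum_ie^{-c4^i})$.
\end{proof}

We can now prove the main result of this section.

\begin{theo}\label{gauss}
Assume (\ref{R}).
\begin{itemize}
\item[(i)] For arbitrary sets $A_t$ we have with probability one, $\liminf_{t\to\infty}\rho(Z_t,A_t)=\infty$ or $=0$ according as $\E N^+(Z)<\infty$ or $=\infty$.
\item[(ii)] If the sets $A_t$ are thick with constant $\delta$, then
$$c_\delta\,(1\wedge\E N(Z))\le\PP\{Z_t\in A_t\mbox{ for some }t\in T\}\le C\,\E N(Z).$$
Moreover, the probability that $Z_t\in A_t$ for arbitrarily large $t$ is $0$ or $1$ according as $\E N(Z)<\infty$ or $=\infty$.
\end{itemize}
\end{theo}
\begin{proof}
By Lemma \ref{sumint} we may replace both expectations by $\omega(\pc_A)$.\\[.1cm]
\emph{Step 1 (upper bounds).} Suppose that $\rho(Z_s,A_s)<M$. By (\ref{slow}) there is a $y\in A_s$ with $|Z_s-y|<M(1+M)r(y)$. By (\ref{cover}) the event of Lemma \ref{one} then occurs for some $(t,z)\in\pc_A$ with $|s-t|<68$, and with $68+4M(1+M)$ in place of $M$. This proves the upper bound in (ii).

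If $\omega(\pc_A)<\infty$, then for each $M$ only finitely many of these events occur, almost surely. Hence $\rho(Z_s,A_s)\to\infty$. This gives the convergence part of both (i) and (ii).\\[.1cm]
\emph{Step 2 (lower bounds).} Let $0<\delta\le1$. For each $x=(t,z)\in\pc_A$ choose an open ball $D_x\subset\bc(z)$ of radius $\delta r(z)$, and set $F_x=\{Z_t\in D_x\}$. Then $\PP(F_x)\ge c\delta^d\omega(z)$.

Consider two points $x=(t,z)$ and $x'=(s,y)$ with $|z|\ge|y|$ and $|t-s|>K(1+|z|)$. Let $y'\in\bc(y)$ and $z'\in\bc(z)$. Since $(1-\|R\|^2)I\le I-RR^T\le I$, the conditional density of $Z_t$ at $z'$ given $Z_s=y'$ exceeds the standard normal density by at most the factor
$$(1-\|R\|^2)^{-d/2}\exp\left(\frac{|z'|^2-|z'-Ry'|^2}2\right)\le(1-\|R\|^2)^{-d/2}\exp\left(\|R\|(1+|z|)^2\right).$$
Here $\|R\|\le e^{-aK(1+|z|)}$. Given $\eta>0$, we can therefore choose $K$ so that $\PP(F_x\cap F_{x'})\le(1+\eta)\PP(F_x)\PP(F_{x'})$ for all such pairs.

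The remaining pairs are covered by Lemma \ref{two}. So if $\pc'\subset\pc_A$ is finite and $\mu=\sum_{x\in\pc'}\PP(F_x)$, then
$$\sum_{x,x'\in\pc'}\PP(F_x\cap F_{x'})\le2C_K\mu+(1+\eta)\mu^2 .$$
By the Cauchy-Schwarz inequality,
\be\label{CE}
\PP\Big(\bigcup_{x\in\pc'}F_x\Big)\ge\frac{\mu}{2C_K+(1+\eta)\mu}.
\ee
If $\omega(\pc_A)=\infty$, then by (\ref{finite}) we can make $\mu$ arbitrarily large using only points with $t>t_0$. As $\eta$ and $t_0$ are arbitrary, with probability one $F_x$ occurs for points $x$ with arbitrarily large $t$.

For (i) we take $D_x$ centred at $z$. Then $\rho(Z_t,A_t)\le2\delta$ on $F_x$, and we let $\delta\to0$. For (ii) we take $D_x\subset A_t$. This gives the divergence part, and (\ref{CE}) with $\eta=1$ gives the lower bound.
\end{proof}

Theorem \ref{gauss} applies in particular to a standard Gaussian random walk $T_n$, with $Z_{\log n}=T_n/\sqrt n$. It thus decides whether $|M_nT_n|\le\sqrt n\phi_n$ eventually, for arbitrary matrices $M_n$ and numbers $\phi_n$. This is the problem of Theorem 1.1 in \cite{E21}, without the assumptions of convergence, small fluctuations and monotonicity.

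\section{Remaining Proofs}
We use two known inequalities for symmetric matrices $P>0$ and $Q\ge0$:
\be\label{sqrt}
\|P-Q\|\le\|P^{-1}\|\,\|P^2-Q^2\|,\qquad\|P-Q\|^2\le\|P^2-Q^2\| .
\ee
Both follow from the identity $\langle(P^2-Q^2)e,e\rangle=\lambda\langle(P+Q)e,e\rangle$, valid if $(P-Q)e=\lambda e$. From now on constants may depend on the distributions of the $X_n$ and on the given sequences, but not on the running indices.

\subsection{Proof of Theorem \ref{sip}}\label{secS}
We need Zaitsev's multidimensional version of the Koml\'os-Major-Tusn\'ady and Sakhanenko approximations.\\[.2cm]
{\bf Theorem B (\cite{Za1}; see Theorem 3 in \cite{Za2})} {\it Let $\xi_1,\ldots,\xi_l$ be independent random vectors. Assume that each is the sum of two independent mean zero vectors, one normal and one of norm at most $2$. Assume that the indices can be split into $q$ groups of consecutive integers such that the sum over each group has a covariance matrix between $\kappa I$ and $4I$. Then there is a coupling with independent $\mathcal{N}(0,\mathrm{Cov}(\xi_k))$-distributed vectors $Y_k$ such that
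$$\E\exp\Big(c\max_{n\le l}\Big|\sum_{k=1}^n(\xi_k-Y_k)\Big|\Big)\le(2+q)^C,$$
where $c$ and $C$ depend on $d$ and $\kappa$ only.}\\[.2cm]
Zaitsev's theorem is stated for laws in his class $\mathcal{A}_d(\tau)$. For a suitable absolute constant $\tau$ this class contains all convolutions of the laws above (see Section 3 of \cite{Za2}).\\[.2cm]
\emph{Step 1 (truncation).} Let $\N_j=\{n:2^{j-1}<s_n\le2^j\}$ and $b_j=2^j(LL2^j)^\beta$. Then $c_n\le b_j\le Cc_n$ for $n\in\N_j$, and $b_i\le2^{i-j}b_j$ for $i\le j$. A maximum over an empty block is zero. Set
$$\epsilon_j=j^{-2}+\sum_{k\in\N_j}\E\,g(|X_k|/c_k)I\{|X_k|>\tau_k\},\qquad u_j=b_j\epsilon_j^{1/(2p)}\vee\max_{k\in\N_j}\tau_k .$$
By (\ref{H2}), $\sum_j\epsilon_j<\infty$. Choose $j_0$ so that $\epsilon_j\le1/4$, $u_j\le c_k$ and $k\ge n_0$ whenever $j\ge j_0$ and $k\in\N_j$. For such $k$ put
$$J_k=|X_k|I\{|X_k|>u_j\},\qquad q_k=\PP\{J_k>0\},\qquad\mu_k=\E X_kI\{|X_k|\le u_j\}.$$
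If $x>u_j$, then $g(x/c_k)\ge g(x/b_j)\ge\epsilon_j^{1/2}(1\vee x/b_j)$. Also $|\mu_k|\le\E J_k$, since $\E X_k=0$. It follows that
\be\label{trunc}
\sum_{k\in\N_j}q_k\le\epsilon_j^{1/2},\qquad\sum_{k\in\N_j}|\mu_k|\le b_j\epsilon_j^{1/2},\qquad\sum_{k\in\N_j}\E J_k^2I\{J_k\le c_k\}\le b_j^2\epsilon_j^{1/2}\le u_j^2 .
\ee
In particular, $\tr\Sigma_k\le2u_j^2$.

Let $X_k^\circ=X_k$ if $J_k=0$. Otherwise let $X_k^\circ$ be an independent vector whose law is that of $X_k$ given $|X_k|\le u_j$. The point of this definition is that $X_k^\circ$ {\it is independent of} $J_k$. Moreover, $|X_k-X_k^\circ|\le2J_k$.

The vector $(1-q_k)X_k^\circ-\mu_k$ has mean zero, norm at most $2u_j$ and covariance matrix
$$(1-q_k)\E X_kX_k^TI\{|X_k|\le u_j\}-\mu_k\mu_k^T\le\Sigma_k .$$
So we can choose mean zero normal vectors $\eta_k$, independent of each other and of everything else, such that
$$\xi_k=(1-q_k)X_k^\circ-\mu_k+\eta_k$$
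has covariance matrix $\Sigma_k$. By (\ref{trunc}),
\be\label{eta}
\sum_{k\in\N_j}\E|\eta_k|^2\le\sum_{k\in\N_j}\left(\E J_k^2I\{J_k\le c_k\}+q_ku_j^2+|\mu_k|^2\right)\le3b_j^2\epsilon_j^{1/2}.
\ee
\emph{Step 2 (coupling).} For a sequence $x=(x_k)$ of vectors write
$$[x]_j=\max_{n\in\N_j}\Big|\sum_{k\in\N_j,\,k\le n}x_k\Big| .$$
We apply Theorem B to the vectors $\xi_k/u_j$, $k\in\N_j$, followed by one extra $\mathcal{N}(0,I/d)$ vector. Their covariance matrices have traces at most $2$ and total trace at least $1$. Hence we can form consecutive groups with traces in $[1,4]$. By (\ref{H1}) the covariance matrices of the groups lie between $\kappa I$ and $4I$, and the number of groups is at most $1+C4^j/u_j^2\le C/\epsilon_j$.

By Markov's inequality we obtain independent $\mathcal{N}(0,\Sigma_k)$ vectors $Y_k$, $k\in\N_j$, with
\be\label{kmt}
\PP\{[\xi-Y]_j>Cu_j\log(1/\epsilon_j)\}\le\epsilon_j .
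\ee
Using regular conditional distributions, we realize these vectors as functions of $(\xi_k)_{k\in\N_j}$ and a new independent uniform variable. For the finitely many $k$ preceding $\N_{j_0}$ we take $Y_k$ independent of everything else. Then the $Y_k$ are independent, and the whole sequence $(Y_k)$ is independent of the sequence $(J_k)$.

Since $\epsilon_j\ge j^{-2}$, the assumption on $\tau_k$ gives
\be\label{ulog}
u_j\log(1/\epsilon_j)\le Cb_j\epsilon_j^{1/(4p)}+o(2^j/\sqrt{\log j}).
\ee
\emph{Step 3 (the error in one block).} We have
$$X_k-Y_k=(X_k-X_k^\circ)+(q_kX_k^\circ+\mu_k)-\eta_k+(\xi_k-Y_k).$$
Consider the first term. The probability that $J_k>0$ for two indices in $\N_j$ is at most $(\sum q_k)^2\le\epsilon_j$. The probability that $J_k>c_k$ for some $k\in\N_j$ is also at most $\epsilon_j$.

By (\ref{trunc}) the second term contributes at most $2b_j\epsilon_j^{1/2}$. For the third, Doob's inequality for eighth moments and (\ref{eta}) give $\PP\{[\eta]_j>b_j\epsilon_j^{1/8}\}\le C\epsilon_j$. The fourth is controlled by (\ref{kmt}) and (\ref{ulog}).

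Therefore, by the Borel-Cantelli lemma, we have with probability one,
\be\label{block}
[X-Y]_j\le Cb_j\theta_j+o(2^j/\sqrt{\log j}),
\ee
where
$$\theta_j=\epsilon_j^{1/(4p)}+b_j^{-1}\max_{k\in\N_j}J_kI\{J_k\le c_k\}.$$
Note that
$$\E\theta_j^{4p}\le C\epsilon_j+C\sum_{k\in\N_j}\E(J_k/c_k)^pI\{J_k\le c_k\}\le C\epsilon_j .$$
\emph{Step 4 (conclusion).} Set $\alpha_j=b_j^{-2}\sum_{k\ge1}\E|X_k|^2I\{c_k<|X_k|\le b_j\}$. As $b_j$ grows geometrically,
$$\sum_j\alpha_j\le2\sum_k\PP\{|X_k|>c_k\}<\infty .$$
For $n\in\N_j$ we have $\|\Gamma_n-B_n^{1/2}\|\le b_j\alpha_j^{1/2}$ by (\ref{sqrt}), and $\|\Gamma_n^{-1}\|\le\|B_n^{-1/2}\|\le C2^{-j}$. Put
$$M_j=1+\max_{n\in\N_j}|Z_n|,\qquad\bar\theta_j=\alpha_j^{1/2}+\sum_{i=j_0}^j2^{i-j}\theta_i .$$
We write $S_n-\Gamma_nZ_n=\sum_{k\le n}(X_k-Y_k)+(B_n^{1/2}-\Gamma_n)Z_n$ and add up (\ref{block}) over the blocks. This gives almost surely,
\be\label{last}
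\max_{n\in\N_j}|U_n-Z_n|\le C(LL2^j)^\beta\,\bar\theta_jM_j+o(1/\sqrt{\log j}).
\ee
By L\'evy's inequality and (\ref{H1}), $\PP\{M_j>x\}\le Ce^{-cx^2}$. So the moments of $M_j$ are bounded uniformly in $j$, and
\be\label{lil}
|Z_n|=O(\sqrt{LLs_n})\mbox{ almost surely.}
\ee
By Jensen's inequality, $\sum_j\E\bar\theta_j^{4p}<\infty$. Since $\bar\theta_j$ depends only on the $J_k$, it is independent of $M_j$. Hence
$$\sum_j\E\big(\bar\theta_jM_j^{m+1}\big)^{4p}\le C_m\sum_j\E\bar\theta_j^{4p}<\infty .$$
Thus $\bar\theta_jM_j=o(M_j^{-m})$ almost surely, and (\ref{last}) implies (\ref{rate}).\qed

\subsection{Proof of Theorem \ref{main}}\label{secM}
\emph{Step 1.} Let $Z_n$ be as in Theorem \ref{sip}. We regard it as a Gaussian Markov process on $T=\{t_n:n\ge n_0\}$. This is possible because $Z_k=Z_n$ if $t_k=t_n$. To each $t\in T$ we attach the union of the finitely many sets $A_n$ with $t_n=t$. This preserves thickness and does not change $N$ or $N^+$.

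We check (\ref{R}). For $k\le n$ and $h=t_n-t_k$ we have $R=B_n^{-1/2}B_k^{1/2}$. By (\ref{H1}) and $B_k\le(\tr B_k)I$,
$$B_n\ge(1+\kappa(e^h-1))B_k\ge e^{\kappa h}B_k .$$
So $\|R\|^2=\|B_n^{-1/2}B_kB_n^{-1/2}\|\le e^{-\kappa h}$. Moreover, (\ref{sqrt}) gives
$$\|I-R\|\le\|B_n^{-1}\|\,\|B_n-B_k\|\le(2/\kappa)(1-e^{-h})\le2h/\kappa .$$
Theorem \ref{gauss}(i) now shows that (b) holds with $Z_n$ in place of $U_n$.\\[.2cm]
\emph{Step 2.} Fix an outcome for which (\ref{lil}) holds and (\ref{rate}) holds with $m=2$. Write $\psi_n=(LLs_n)^\beta$. Consider a subsequence along which $\rho(Z_n,A_n)$ or $\rho(U_n,A_n)$ is bounded.

By (\ref{slow}) and our assumption on the sets, $\rho(x,A_n)<M$ implies $1+|x|\ge c_M\psi_n$. Since $|U_n-Z_n|=o(\psi_n)$, the ratio $\psi_n/(1+|Z_n|)$ is bounded along the subsequence in either case. Then (\ref{rate}) and (\ref{lil}) give
$$(1+|Z_n|)\,|U_n-Z_n|\to0,$$
and hence $\rho(U_n,A_n)-\rho(Z_n,A_n)\to0$ along the subsequence. So the two sequences have the same lower limit, and (b) is proven.\\[.2cm]
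\emph{Step 3.} Let the sets be thick with constant $\delta$. By Lemma \ref{sumint}, $\E N(Z)$ and $\E N^+(Z)$ are finite or infinite together. If they are finite, (b) shows that $U_n\notin A_n$ eventually.

Suppose that they are infinite. For each $z\in A_n$ choose an open ball of radius $\delta r(z)$ in $A_n\cap\bc(z)$, with centre $z'$. Let $A_n'\subset A_n$ be the set of these centres. Almost surely $\liminf_n\rho(U_n,A_n)=0$, and therefore $\liminf_n\rho(U_n,A_n')<\infty$ by (\ref{slow}). Applying (b) to the sets $A_n'$, we see that this lower limit must be $0$ as well.

Thus, infinitely often, there is a $z'\in A_n'$ with $|U_n-z'|<\delta r(U_n)/4$. By (\ref{slow}) we then have $r(U_n)\le2r(z')\le4r(z)$, so that $U_n\in A_n$. This proves (a).\qed

\subsection{Proof of Corollary \ref{weighted} and necessity of (\ref{JOP})}\label{secW}
\emph{Step 1.} By (\ref{JOP}), the $k$-th largest of the numbers $w_n^2/c_n^2$ is at most $C/k$. Taking $p=4$, we get
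\be\label{wsum}
\sum_n(w_n/c_n)^4<\infty,\qquad\sum_ng(|w_n|x/c_n)\le\sum_kg\big(x\sqrt{C/k}\big)\le Cx^2,\quad x\ge0 .
\ee
So (\ref{H2}) holds with $\tau_n=0$. As $c_n/|w_n|\to\infty$, we have $\Sigma_n/w_n^2\to\mathrm{Cov}(V_1)$, which gives (\ref{H1}).

Set $H_n=\Gamma_n/\lambda_{n,1}$. Since $B_n\le\Gamma_n^2\le s_n^2\mathrm{Cov}(V_1)$, we have $cI\le H_n\le I$. We apply Theorem \ref{main}(a) to the sets
$$A_n=\{z:|H_nz|>\phi_n\}\subset\{z:|z|>\phi_n\}.$$
Then $U_n\in A_n$ if and only if $|S_n|>\lambda_{n,1}\phi_n$. It remains to evaluate $\E N(Z)$.\\[.2cm]
\emph{Step 2.} Let $h_n=t_n-t_{n-1}$ and
$$\tilde N(z)=\sum_{n>n_0}\big(1\wedge h_n/r(z)^2\big)I\{z\in A_n\}.$$
We claim that
\be\label{NN}
\tilde N(z)/3\le N(z)\le1+\tilde N(z)+\sum_{n>n_0}I\{z\in A_n\setminus A_{n-1}\}.
\ee
For the first inequality, note that $\{t_n:z\in A_n\}$ is covered by $N(z)$ intervals of length $2r(z)^2$, each of which contributes at most $3$ to $\tilde N(z)$. For the second, let $z\in A_k\cap A_n$ and $t_n-t_k>r(z)^2$. If $z\in A_i$ for all $k<i\le n$, these indices contribute at least $1$ to $\tilde N(z)$. Otherwise $z\in A_i\setminus A_{i-1}$ for one of them.

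Given $Z/|Z|$, the event $\{Z\in A_n\}$ has the form $\{|Z|>x\}$ with $\phi_n\le x\le C\phi_n$. The hazard rate of $|Z|$ at $x\ge\phi_1$ is of order $x$. Setting $\pi_n=\PP\{Z\in A_n\}$, we thus have for all $\epsilon>0$,
\be\label{polar}
\E(1+|Z|)^2I\{Z\in A_n\}\le C\phi_n^2\pi_n,\qquad\PP\{\phi_n<|H_nZ|\le(1+\epsilon)\phi_n\}\le C\epsilon\phi_n^2\pi_n .
\ee
Let $y_n=\phi_n^2w_n^2/s_n^2$. Since $1\wedge h_n\asymp1-e^{-h_n}\asymp w_n^2/s_n^2$, and $|z|>\phi_n$ on $A_n$, it follows that
\be\label{tilde}
\E\tilde N(Z)\asymp\sum_{n>n_0}(1\wedge y_n)\pi_n .
\ee
\emph{Step 3.} We now bound the last sum in (\ref{NN}). Set
$$e_n=\sum_{k<n}\E|X_k|^2I\{c_{n-1}<|X_k|\le c_n\}.$$
Then $\sum_ne_n/c_n^2\le\sum_k\PP\{|X_k|>c_k\}<\infty$. The matrix $\Gamma_n^2-\Gamma_{n-1}^2\ge0$ has trace $\tr\Sigma_n+e_n$. So by (\ref{sqrt}),
$$\|H_n-H_{n-1}\|\le2\|\Gamma_n-\Gamma_{n-1}\|/\lambda_{n,1}\le C(w_n^2+e_n)/s_n^2 .$$
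If $z\in A_n\setminus A_{n-1}$, then $\phi_n<|H_nz|\le(1+C\|H_n-H_{n-1}\|)\phi_n$, because $\phi_{n-1}\le\phi_n$. By (\ref{polar}),
$$\PP\{Z\in A_n\setminus A_{n-1}\}\le C(1\wedge y_n)\pi_n+C\phi_n^2\pi_ne_n/s_n^2 .$$
We have $\pi_n\le C\phi_n^{-8}$ and $c_n\le Cs_n\phi_n$. Hence the last term is at most $Ce_n/c_n^2$, which is summable. For the same reason,
$$0\le(y_n-1\wedge y_n)\pi_n\le y_n^2\pi_n\le C(w_n/c_n)^4,$$
which is summable by (\ref{wsum}). With (\ref{NN}) and (\ref{tilde}) we conclude that
$$\E N(Z)<\infty\iff\sum_n\frac{w_n^2}{s_n^2}\,\phi_n^2\,\pi_n<\infty .$$
Finally, Theorem 2.1(i),(ii) in \cite{E21} states that
$$\pi_n\asymp\phi_n^{-1}\prod_{i=2}^d\left(\frac{\lambda_{n,1}}{(\lambda_{n,1}^2-\lambda_{n,i}^2)^{1/2}}\wedge\phi_n\right)\exp(-\phi_n^2/2)$$
as soon as $\phi_n$ exceeds a constant depending on $d$. For $d=1$ this is the usual normal tail estimate. For smaller $\phi_n\ge\phi_1$ both sides are of order $1$. The corollary follows.\qed\\[.2cm]
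{\bf Necessity of (\ref{JOP}).} Let $\beta=1/2$ and suppose that (\ref{JOP}) fails. Choose an increasing sequence $x_k\ge1$ with $\nu(x_k)\ge k^3x_k$. Let $V_1$ be spherically symmetric, with $\PP\{|V_1|^2=kx_k\}$ proportional to $k^{-3}x_k^{-1}$. Then $\E|V_1|^2<\infty$, but for every $M>0$,
$$\sum_n\PP\{|X_n|\ge Mc_n\}=\E\,\nu(|V_1|^2/M^2)\ge c\sum_{k\ge M^2}k^{-3}x_k^{-1}\nu(x_k)=\infty .$$
By the Borel-Cantelli lemma, $\limsup_n|X_n|/c_n=\infty$ almost surely. Hence $|S_n|/(s_n\sqrt{LLs_n})$ is almost surely unbounded.

\subsection{Proof of Corollary \ref{heat}}\label{secH}
Let $W$ be a standard Brownian motion in $\R^d$. By Doob's characterization of parabolic regularity \cite{Do}, the point $(0,0)$ is regular if and only if, with probability one, $(W(s),-s)\notin\mathcal{O}$ for arbitrarily small $s>0$. This means that $Z_t=e^{t/2}W(e^{-t})$ lies in $A_t$ for arbitrarily large $t$.

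The process $Z_t$ is a stationary Ornstein-Uhlenbeck process with $R_{s,t}=e^{-|t-s|/2}I$, and the set $\{(t,z):z\in A_t\}$ is closed. So the assertion follows from Theorem \ref{gauss}(ii).\qed

\end{document}
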